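# The Ising integrals χ⁽ⁿ⁾ as diagonals of explicit rational functions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostan, Boukraa, Christol, Hassani and Maillard proved that the $n$-particle term $\tilde\chi^{(n)}(w)$ of the square-lattice Ising susceptibility is the diagonal of a rational function of $2n$ variables, and is therefore globally bounded. Their proof rests on the Denef–Lipshitz theorem on multivariate algebraic series. We give a one-page proof that uses only Cauchy's formula, the Vandermonde determinant and geometric series. It gives the rational function in closed form and shows that $2^{-n}\tilde\chi^{(n)}$ has integer coefficients without rescaling. An independent last section treats general algebraic integrands, also without the Denef–Lipshitz theorem.

## 1. Statement and previous work

A *rational power series* is the Taylor series of a quotient $P/Q$ of polynomials over $\mathbb Q$ with $Q(0)\neq0$. The *diagonal* of a power series $R(v_1,\dots,v_N)$ is
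$$\operatorname{Diag}R=\sum_{m\ge0}\big([v_1^m\cdots v_N^m]R\big)\,w^m ,$$
where brackets extract coefficients. A series $f(w)$ is *globally bounded* if it converges near $0$ and $f(Mw)\in\mathbb Z[[w]]$ for some integer $M\ge1$.

### The integrals

Fix $n\ge1$. Let $z_j=e^{i\phi_j}$ for $j<n$, and put
$$z_n=(z_1\cdots z_{n-1})^{-1}.$$
Write $\langle\,\cdot\,\rangle_z$ for the average over $\phi_1,\dots,\phi_{n-1}\in[0,2\pi]$. This is the Haar average on the group $\{|z_j|=1,\ z_1\cdots z_n=1\}$, so it is invariant under all permutations of $z_1,\dots,z_n$. Set
$$A_j=1-w(z_j+z_j^{-1}),\qquad x_j=\frac{2w}{A_j+\sqrt{A_j^2-4w^2}},\qquad y_j=\frac1{\sqrt{A_j^2-4w^2}} .$$
With $T=t_1\cdots t_n$, and with products over $1\le j<k\le n$, set
$$D(z)=\prod_{j<k}\Big(1-\frac{z_j}{z_k}\Big),\qquad g(t)=T^{\,n-1}\,\frac{1+T}{1-T}\,\prod_{j<k}\frac1{(1-t_jt_k)^2}.$$
The $n$-particle term of the Wu–McCoy–Tracy–Barouch expansion [12] is
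$$\tilde\chi^{(n)}(w)=\frac{(2w)^n}{n!}\,\Big\langle\,|D(z)|^2\;y_1\cdots y_n\;g(x_1,\dots,x_n)\Big\rangle_z .\tag{1}$$
Since $|D|^2=\prod_{j<k}\big(2-2\cos(\phi_j-\phi_k)\big)$, this is exactly the definition in [2, §3]. It is analytic near $w=0$.

### What was known

The main theorem of Bostan, Boukraa, Christol, Hassani and Maillard [2] states:

> For every $n$, the series $\tilde\chi^{(n)}$ is the diagonal of a rational function of $2n$ variables. Hence it is globally bounded.

They first show that a monomial substitution turns the integrand of (1) into an algebraic power series in $n$ variables. They then invoke the theorem of Denef and Lipshitz [5, Theorem 6.2] to pass from algebraic to rational series.

The depth lies in that second step. Its proof uses Henselization and étale ring maps; see Yurkevich [13] for a full account. The argument in [2] displays no rational function. Melczer [9, §5.4.1] carried out the Denef–Lipshitz construction for a simpler one-fold Ising integral, and obtained a numerator of degree 55 and a denominator of degree 54. Later accounts [7, 9] rely on [2], and I know of no other proof in the literature.

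Integrality of $2^{-n}\tilde\chi^{(n)}$ in $w$ itself was inferred from series data in [3] and is announced in [2]. The argument written in [2] gives integrality after rescaling, and does not treat the factor $1/n!$.

### What is new

Define
$$S(w,z,t)=\frac{w^n\,D(z)\,g(t)}{\prod_{j=1}^n\big(1-w(z_j+z_j^{-1}+t_j+t_j^{-1})\big)} .$$
Take the $2n$ independent variables $u,z_1,\dots,z_{n-1},t_1,\dots,t_n$, and let $W$ be their product.

**Theorem 1.** *For every $n\ge1$, the function $R_n=S(W,z,t)$ is a quotient $P/Q$ of polynomials with integer coefficients in these $2n$ variables, with $Q(0)=1$, and*
$$\tilde\chi^{(n)}=2^n\operatorname{Diag}R_n .$$
*In particular $\tilde\chi^{(n)}\in2^n\,\mathbb Z[[w]]$, and $\tilde\chi^{(n)}$ is globally bounded.*

This contains the theorem of [2], with the same number of variables. The proof needs no theory of algebraic series, and it never expands a square root.

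Each of its three steps is a classical device. The residue in Step 1 is familiar in the Ising literature. For instance, Tracy and Widom [11, Appendix A] use it to obtain a different rational integrand, in order to locate singularities. Step 2 is the usual symmetrization from the theory of symmetric functions [8]. The substitution in Step 3 is the one that [2] applies to the algebraic integrand. The new observation is that taking Steps 1 and 2 first makes both the algebraic expansion and the Denef–Lipshitz theorem unnecessary.

## 2. Proof of Theorem 1

It suffices to identify $\tilde\chi^{(n)}(w)$ for $0<w<1/5$.

**Step 1: remove the square roots.** The roots of $wt^2-A_jt+w$ are $x_j$ and $x_j^{-1}$, and $w(x_j^{-1}-x_j)=1/y_j$. Since $x_j+x_j^{-1}=A_j/w>3$, the smaller root satisfies $0<x_j<1/2$. For $h$ holomorphic in the unit disc, Cauchy's formula gives
$$\frac1{2\pi i}\oint_{|t|=1/2}\frac{h(t)}{A_j-w(t+t^{-1})}\,\frac{dt}t
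=\frac1{2\pi i}\oint_{|t|=1/2}\frac{h(t)\,dt}{w\,(t-x_j)(x_j^{-1}-t)}
=y_j\,h(x_j).$$
The function $g$ is holomorphic in the unit polydisc, so we may apply this in each variable. Writing $\langle\,\cdot\,\rangle_t$ for the average over $|t_1|=\dots=|t_n|=1/2$, we get
$$y_1\cdots y_n\,g(x)=\Big\langle\frac{g(t)}{\prod_j\big(1-w(z_j+z_j^{-1}+t_j+t_j^{-1})\big)}\Big\rangle_t .\tag{2}$$

**Step 2: remove the factor $1/n!$.** Let $\Delta(z)=\prod_{j<k}(z_k-z_j)=\det(z_j^{k-1})$, so that $D(z)=\Delta(z)\prod_kz_k^{1-k}$. When all $|z_j|=1$,
$$\sum_{\sigma\in\mathfrak S_n}D(z_{\sigma(1)},\dots,z_{\sigma(n)})
=\Delta(z)\sum_\sigma\operatorname{sgn}(\sigma)\prod_kz_{\sigma(k)}^{1-k}
=\Delta(z)\,\overline{\Delta(z)}=|D(z)|^2 .$$
The factor $y_1\cdots y_n\,g(x)$ and the average $\langle\,\cdot\,\rangle_z$ are symmetric in $z_1,\dots,z_n$. Hence $|D|^2/n!$ may be replaced by $D$ in (1). With (2), this gives
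$$2^{-n}\tilde\chi^{(n)}(w)=\big\langle S(w,z,t)\big\rangle_{z,t}.\tag{3}$$

**Step 3: read the average as a diagonal.** On the torus of integration,
$$w\big(|z_j|+|z_j|^{-1}+|t_j|+|t_j|^{-1}\big)=9w/2<1 .$$
Expand every denominator of $S$, including those of $g$, as a geometric series. This gives an absolutely convergent series
$$S=\sum_{m\ge0}\ \sum_{a\in\mathbb Z^{n-1},\ b\in\mathbb Z^n}c_{m,a,b}\;w^mz^at^b ,$$
and (3) becomes
$$2^{-n}\tilde\chi^{(n)}(w)=\sum_{m\ge0}c_{m,0,0}\,w^m .\tag{4}$$

Now substitute $w=W$. For $1\le j\le n$, each of $Wz_j^{\pm1}$ and $Wt_j^{\pm1}$ is a monomial with nonnegative exponents, divisible by $u$. Also $W^nD(z)$ is a polynomial: the factors $1-z_j/z_n$ are polynomials, and each $z_k$ with $k<n$ occurs in only $k-1$ denominators of $D$.

Thus $R_n=P/Q$ with integer polynomials and $Q(0)=1$. The ratio of each geometric series has become a polynomial without constant term, so our expansion has become the Taylor expansion of $R_n$. The monomial $w^mz^at^b$ has become
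$$u^m\prod_{j<n}z_j^{m+a_j}\prod_{j\le n}t_j^{m+b_j},$$
which lies on the diagonal exactly when $a=0$ and $b=0$. By (4), $\operatorname{Diag}R_n=2^{-n}\tilde\chi^{(n)}$. Its coefficients are integers because $Q(0)=1$. ∎

## 3. Checks and complements

**Small cases.** For $n=1$ we have $z_1=1$ and
$$R_1=\frac{ut(1+t)}{(1-t)\big(1-u(1+t)^2\big)},\qquad [u^mt^m]R_1=\sum_{k<m}\binom{2m-1}k=4^{m-1}\quad(m\ge1).$$
Hence $\tilde\chi^{(1)}=2w/(1-4w)$.

For $n=2$ we have $D=1-z_1^2$ and $g=\sum_kk^2T^k$. Formula (4) gives $\tilde\chi^{(2)}=4(w^4+20w^6+350w^8+\cdots)$. Both results agree with the known series [7].

**The leading term.** Every monomial of $g$ is divisible by $T^{n-1}$, and negative powers of $t_j$ enter $S$ only through $w/t_j$. So the part of $S$ free of $t$ begins with $w^{n+n(n-1)}D(z)$. In
$$D=\sum_\sigma\operatorname{sgn}(\sigma)\prod_kz_k^{\sigma(k)-k},$$
only the identity permutation has all its exponents equal, so $\langle D\rangle_z=1$. Therefore
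$$\tilde\chi^{(n)}\in2^nw^{n^2}\big(1+w\,\mathbb Z[[w]]\big).$$

**The intermediate statement of [2].** We did not need the fact that $\tilde\chi^{(n)}$ is the diagonal of an algebraic series in $n$ variables. We verify it for completeness.

Let $F_n$ be the integrand of (1), including the prefactor, with $|D|^2$ read as $D(z)D(z^{-1})$. By their definitions, $x_j/w$ and $y_j$ are convergent power series in $w$ and $wz_j^{\pm1}$. The factor $(x_1\cdots x_n)^{n-1}$ supplies one $w^2$ for each pair $j<k$, and
$$w^2(1-z_j/z_k)(1-z_k/z_j)=(wz_k-wz_j)(w/z_k-w/z_j).$$
So $F_n$ is a convergent power series in $w$ and the $wz_j^{\pm1}$, with rational coefficients, and $\tilde\chi^{(n)}=[z^0]F_n$. As in Step 3, putting $w=uz_1\cdots z_{n-1}$ gives an algebraic power series in $n$ variables whose diagonal is $\tilde\chi^{(n)}$.

## 4. General algebraic integrands

This section is not used in the proof of Theorem 1. In [2, §§3.3–3.4] the argument is extended to other algebraic integrands, again through the Denef–Lipshitz theorem. That extension also has a short direct proof.

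No novelty is claimed for the ingredients. We use Furstenberg's formula [6] over a field of Laurent series, as Adamczewski and Bell do [1]. We then make monomial changes of variables like those of Safonov [10] and of Bostan, Lairez and Salvy [4].

**Theorem 2.** *Let $K=\mathbb Q[z_1^{\pm1},\dots,z_d^{\pm1}]$, with independent variables $z_j$. Let $F\in K[[w]]$ be algebraic over $\mathbb Q(w,z)$, and let $r\ge1$ be an integer. Then*
$$\sum_{m\ge0}\big([w^{rm}z^0]F\big)\,w^m$$
*is the diagonal of a rational power series in $d+2$ variables.*

**Proof.** Subtracting $F|_{w=0}$ changes the target series by a constant, so assume $F\in wK[[w]]$.

*(a) $F$ is a coefficient of a rational function.* Choose a nonzero $P\in K[w,s]$ of least degree in $s$ with $P(w,F)=0$. Then $P=(s-F)U$ with $U\in K[[w]][s]$. By minimality, $U(w,F)=\partial_sP(w,F)\ne0$. Let $c\,w^{\ell-1}$ be its lowest term, where $c\in K\setminus\{0\}$ and $\ell\ge1$.

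Write $F=F_0+w^\ell f$ with $F_0\in wK[w]$ and $f\in wK[[w]]$. Since $F_0+w^\ell s\equiv F\pmod{w^\ell}$, we have $U(w,F_0+w^\ell s)\equiv c\,w^{\ell-1}\pmod{w^\ell}$. Hence
$$Q:=w^{1-2\ell}P(w,F_0+w^\ell s)=(s-f)\,V,\qquad V\in c+wK[s][[w]].$$
In particular $Q\in K[w,s]$ and $Q\equiv cs\pmod w$.

Work in the field of iterated Laurent series $L=\mathbb Q((z_d))\cdots((z_1))((s))((w))$. There
$$\frac{\partial_sQ}Q=\sum_{j\ge0}\frac{f^j}{s^{j+1}}+\frac{\partial_sV}V .$$
The last term lies in $K[1/c][s][[w]]$, so it contains no negative power of $s$. Therefore the rational function
$$H=F_0+w^\ell s^2\,\frac{\partial_sQ}{Q}$$
satisfies $[s^0]H=F_0+w^\ell f=F$.

*(b) Make $H$ a power series.* Rename $(w,s,z_1,\dots,z_d)$ as $(v_1,\dots,v_N)$, with $N=d+2$. Call $e\in\mathbb Z^N$ *positive* if it is nonzero and its first nonzero entry is positive.

The numerator $F_0Q+w^\ell s^2\partial_sQ$ of $H$ is divisible by $w$, while the lexicographically least term of $Q$ is free of $w$. Divide numerator and denominator by that term. This gives $H=B/(1-C)$, where $B$ and $C$ are Laurent polynomials having only positive exponents. The expansion of $H$ in $L$ is then the geometric series $\sum_jBC^j$.

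For an integer $M\ge1$, define the injective linear map $\lambda:\mathbb Z^N\to\mathbb Z^N$ by
$$\lambda(e)_k=\sum_{j\le k}M^{k-j}e_j .$$
For large $M$, it sends the finitely many exponents of $B$ and $C$ to nonzero vectors with nonnegative entries. So $v^e\mapsto v^{\lambda(e)}$ turns $H$ into a rational power series $\tilde H$, and
$$[w^{rm}z^0]F=[v^{ma}]\tilde H,\qquad a=r\,(1,M,\dots,M^{N-1}).$$

*(c) Pass to the main diagonal.* Consider the substitutions $v_j\mapsto\zeta_jv_j$ with $\zeta_j^{a_j}=1$. Multiply the numerator and denominator of $\tilde H$ by the images of the denominator under all such substitutions other than the identity.

The new denominator is invariant under these substitutions and under Galois conjugation. So it equals $q(v_1^{a_1},\dots,v_N^{a_N})$, with $q\in\mathbb Q[v]$ and $q(0)=1$. In the new numerator, keep only the terms in which the exponent of each $v_j$ is divisible by $a_j$, and write their sum as $p(v_1^{a_1},\dots,v_N^{a_N})$. Then
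$$[v^{ma}]\tilde H=[v_1^m\cdots v_N^m]\,\frac pq .\qquad∎$$

**Corollary.** *Each of the following is the diagonal of a rational power series in $n+1$ variables:*

1. *the series $\tilde\chi^{(n)}$;*
2. *the diagonal of any algebraic series $\mathcal A\in\mathbb Q[[v_1,\dots,v_n]]$.*

**Proof.** Take $d=n-1$ in Theorem 2. For the first claim, take $r=1$ and $F=F_n$ from Section 3. For the second, take $r=n$ and $F=\mathcal A(wz_1,\dots,wz_n)$, where $z_n=(z_1\cdots z_{n-1})^{-1}$. This $F$ is algebraic because the $wz_j$ are algebraically independent, and $[w^{nm}z^0]F=[v_1^m\cdots v_n^m]\mathcal A$. ∎
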